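\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{A short proof of a sum-product bound for quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basit and Lund proved that the sum-product exponent of the quaternions exceeds $4/3$. We give a short, self-contained proof, which shows that every finite set $A$ of quaternions satisfies
\[ \max\{|A+A|,|AA|\} \gtrsim |A|^{4/3+1/357}. \]
It uses no higher energies and quotes no incidence theorem.
\end{abstract}

\section{Introduction}

We write $X \ll Y$, $Y \gg X$ or $X=O(Y)$ when $X \leq CY$ for an absolute constant $C$. A subscript names a parameter on which $C$ may depend. The symbols $\lesssim$ and $\gtrsim$ also allow the loss of a fixed power of $\log |A|$, where $A$ is the set under study and $|A|\geq 2$.

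A finite subset $A$ of a ring has {\em sum set} and {\em product set}
\[ A+A := \{a+b : a,b \in A\}, \qquad AA := \{ab : a,b\in A\}. \]
The question of how small both can be goes back to Erd\H{o}s and Szemer\'edi~\cite{es83}.

\begin{conjecture}[Erd\H{o}s, Szemer\'edi]
If $\delta<1$, then $|A+A|+|AA| \gg_\delta |A|^{1+\delta}$ for all finite $A\subset\mathbb Z$.
\end{conjecture}

For real sets, Elekes~\cite{elekes97} reached $\delta=1/4$, and Solymosi~\cite{solymosi09} reached every $\delta<1/3$. Konyagin and Shkredov~\cite{ks15,ks16} were the first to go beyond $1/3$. Their argument has been streamlined and sharpened by, among others, Shakan~\cite{shakan19}, Rudnev and Stevens~\cite{rs22}, Bloom~\cite{bloom25} and Cushman~\cite{cushman25}. The best real bound we know of, due to Zhang, Wang and Zeng~\cite{zwz26}, allows every $\delta<1/3+1/303$. In the other direction, Bloom, Sawin, Schildkraut and Zhelezov~\cite{bssz26} have shown that the real analogue of the conjecture is false.

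Solymosi's bound was carried over to the complex numbers by Konyagin and Rudnev~\cite{kr13}, and to the quaternions $\HH$ by Solymosi and Wong~\cite{sw17}. Basit and Lund~\cite{bl19} then adapted the method of Konyagin and Shkredov to obtain $\delta=1/3+c$ in $\HH$, for an unspecified $c>0$. We give a simpler proof of their theorem, with an explicit constant.

\begin{theorem}\label{th:main}
Every finite set $A\subset\HH$ with $|A|\geq 2$ satisfies
\[ \max\{|A+A|,|AA|\} \gtrsim |A|^{4/3+1/357}. \]
In particular, $|A+A|+|AA| \gg_c |A|^{4/3+c}$ for every $c<1/357$.
\end{theorem}

\paragraph{Overview}
The proof counts solutions of a three-term linear equation in the fibres $A_\lambda=\{a\in A: a\lambda\in A\}$. In the critical case $|A|=n$, both $A+A$ and $AA$ have about $n^{4/3}$ elements, and there is a set $S$ of about $n^{4/3}$ slopes $\lambda$ whose fibres have about $n^{2/3}$ elements each. Because $A+A$ is small, some three of these fibres contain about $n^{4/3}$ solutions of one equation (Section~\ref{sec:collisions}). This step is due to Konyagin and Shkredov, and in $\HH$ to Basit and Lund.

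From here, the earlier proofs bound the product sets of the fibres, extract a multiplicatively structured subset of $A$, and return to $A+A$ through third-moment energy estimates. We instead move the solutions into $AA$ and count them there (Section~\ref{sec:solutions}). Few of the solutions are proportional to one another, so multiplying them by the elements of $A$ gives about $n^{7/3}$ solutions in the fibres of $AA$. Our main new ingredient, Lemma~\ref{le:fibres}, shows that after discarding half of $S$ there can be only $O(|AA|^2|S|^{-1/3})$ such solutions, which is about $n^{20/9}$. This is a contradiction.

The geometry is also simpler. All our point sets are Cartesian products, so one lemma on balls (Lemma~\ref{le:balls}) replaces both the Solymosi--Tao incidence theorem~\cite{st12} and the cone estimates used in~\cite{bl19}.

\section{Preliminaries}\label{sec:prelims}

We identify $\HH$ with $\RR^4$; the Euclidean norm satisfies $\|ab\|=\|a\|\,\|b\|$. Let $\HH^*=\HH\setminus\{0\}$. For a finite set $P\subset\HH^*$ and a {\em slope} $\lambda\in\HH^*$, the corresponding {\em fibre} is
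\[ P_\lambda := \{p\in P : p\lambda\in P\}. \]
For a finite nonempty set $S$ of slopes, let $T(P,S)$ be the largest number of solutions of
\begin{equation}\label{eq:three}
p_1\alpha_1+p_2\alpha_2+p_3\alpha_3=0, \qquad p_i\in P_{\lambda_i},
\end{equation}
over all $\lambda_1,\lambda_2,\lambda_3\in S$ (not necessarily distinct) and all $\alpha_1,\alpha_2,\alpha_3\in\HH^*$.

Every finite nonempty $A\subset\HH^*$ satisfies
\begin{equation}\label{eq:energy}
\sum_\lambda |A_\lambda| = |A|^2, \qquad \sum_\lambda |A_\lambda|^2 \geq \frac{|A|^4}{|AA|}.
\end{equation}
The identity holds because $|A_\lambda|$ counts the pairs $(a,b)\in A^2$ with $a^{-1}b=\lambda$. For the inequality, let $r(\lambda)$ count the pairs with $ab^{-1}=\lambda$. The equations $a^{-1}b=c^{-1}d$ and $ca^{-1}=db^{-1}$ are equivalent, so $\sum r(\lambda)^2=\sum|A_\lambda|^2$ (see also~\cite{tao08}). Since $ab=cd$ is equivalent to $c^{-1}a=db^{-1}$, two uses of Cauchy--Schwarz give
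\[ \frac{|A|^4}{|AA|} \leq |\{(a,b,c,d)\in A^4: ab=cd\}| = \sum_\lambda |A_\lambda|\,r(\lambda) \leq \sum_\lambda|A_\lambda|^2. \]

\subsection{Results from incidence geometry}

Lemmas of the following kind are standard for nearest-neighbour graphs~\cite{mttv97}, and versions appear in~\cite{sw17,bl19}.

\begin{lemma}\label{le:balls}
Let $V\subset\HH$ be finite. For each $v\in V$, let $B_v$ be a closed ball with centre $v$ and radius $r_v>0$, having at most $M$ points of $V$ in its interior. Then a closed ball $D$ of radius $r\geq 0$ meets only $O(M)$ of the balls $B_v$ with $r_v\geq r$. In particular, every point lies in $O(M)$ of the balls.
\end{lemma}

\begin{proof}
Take $D$ to be centred at $0$, and let $V'$ be the set of $v \in V$ such that $r_v\geq r$ and $B_v$ meets $D$. Cut $\{x:\|x\|\leq 2r\}$ into $O(1)$ pieces of diameter at most $r/2$. Cut its complement into $O(1)$ pieces, in each of which the unit vectors $x/\|x\|$ are within $1/2$ of one another.

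Fix a piece that meets $V'$. Let $v$ be a point of $V'$ in it of largest norm, and let $w$ be any point of $V'$ in it. For a piece of the first kind, $\|v-w\|\leq r/2<r_v$. For a piece of the second kind,
\[ \|v-w\| \leq (\|v\|-\|w\|)+\tfrac12\|w\| < \|v\|-r \leq r_v. \]
In both cases $w$ is interior to $B_v$, so the piece contains at most $M$ points of $V'$.
\end{proof}

By a {\em line} we always mean a set $\{(x,x\lambda+c):x\in\HH\}$ with slope $\lambda\in\HH^*$ and $c\in\HH$. Two distinct points lie on at most one line. The next theorem is the Szemer\'edi--Trotter bound for Cartesian products. Over $\mathbb C$ such a bound is due to Solymosi and Tardos~\cite{st07}. Our proof uses the nearest-neighbour idea of Solymosi~\cite{solymosi05}.

\begin{theorem}\label{th:rich}
If $X,Y\subset\HH$ are finite and $k\geq 2$ is an integer, then $O(|X|^2|Y|^2/k^3)$ lines contain $k$ or more points of $X\times Y$.
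\end{theorem}

\begin{proof}
Let $\rho_X(x,x')$ be the number of points of $X$ in the closed ball with centre $x$ and radius $\|x-x'\|$, and define $\rho_Y$ likewise. Given $x$ and $t>0$, at most $t$ points $x'\in X$ have $\rho_X(x,x')\leq t$, since the ball of the farthest one contains them all.

Choose $k$ points of $X\times Y$ on a line of slope $\lambda$. Pair each of them, $(x,y)$, with another one, $(x',y')$, for which $\|x-x'\|$ is least. As $\|y-y'\|=\|x-x'\|\,\|\lambda\|$, this choice also minimizes $\|y-y'\|$. Lemma~\ref{le:balls} with $M=1$, applied in each coordinate, gives
\[ \sum\rho_X(x,x')\leq C|X|, \qquad \sum\rho_Y(y,y')\leq C|Y|, \]
where the sums run over the $k$ ordered pairs and $C$ is absolute. So at least $k/2$ of the pairs satisfy both
\[ \rho_X(x,x')\leq 4C|X|/k \quad\text{and}\quad \rho_Y(y,y')\leq 4C|Y|/k. \]
By the first paragraph, the whole of $X\times Y$ has only $O(|X|^2|Y|^2/k^2)$ such pairs of distinct points. Each pair lies on at most one line.
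\end{proof}

\begin{corollary}\label{co:incidences}
Let $X,Y\subset\HH$ be finite.
\begin{enumerate}
\item[(a)] Any $L$ lines have $O\big((|X||Y|L)^{2/3}+L\big)$ incidences with $X\times Y$.
\item[(b)] If $|X|\geq 2$, then $\sum_\ell|\ell\cap(X\times X)|^3\ll|X|^4\log|X|$, where $\ell$ runs over the lines with at least two points of $X\times X$.
\end{enumerate}
\end{corollary}

\begin{proof}
List the lines with at least two points of $X\times Y$ so that their numbers of points are $k_1\geq k_2\geq\cdots$. Theorem~\ref{th:rich} gives $k_i^3\ll|X|^2|Y|^2/i$. For (a), sum $k_i$ over $i\leq L$, and add $L$ for the lines with one point. For (b), take $Y=X$ and sum $k_i^3$ over the list, which has at most $|X|^4$ entries.
\end{proof}

\section{Bounding solutions in fibres}\label{sec:solutions}

We first show that, for any set $P$, most fibres contain few solutions of~\eqref{eq:three}. A point lying in many fibres produces many incidences, as in Elekes's argument~\cite{elekes97}, while a typical fibre has few points that lie in few fibres.

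\begin{lemma}\label{le:fibres}
Let $P,S\subset\HH^*$ be finite, with $1\leq|S|\leq|P|^2$. There is a set $S'\subseteq S$ with $|S'|\geq|S|/2$ and
\[ T(P,S') \ll |P|^2|S|^{-1/3}. \]
\end{lemma}

\begin{proof}
For $p\in P$, let $g(p)=|\{\lambda\in S:p\lambda\in P\}|$. Then $\sum_{\lambda\in S}\sum_{p\in P_\lambda}1/g(p)\leq|P|$, so the set
\[ S'=\Big\{\lambda\in S:\ \sum_{p\in P_\lambda}\frac1{g(p)}\leq\frac{2|P|}{|S|}\Big\} \]
contains at least half of $S$.

Fix an equation~\eqref{eq:three} with $\lambda_1,\lambda_2,\lambda_3\in S'$. By symmetry, it is enough to count the solutions in which $g(p_3)$ is the largest of the three values $g(p_i)$. Multiplying on the right by $\alpha_3^{-1}$, we may write the equation as $p_1\alpha+p_2\beta=p_3$, with $\alpha,\beta\in\HH^*$.

Let $\gamma$ be a power of two with $1\leq\gamma\leq|S|$, and let $T_\gamma$ count those solutions with $\gamma\leq g(p_3)<2\gamma$. In any such solution, for $i=1,2$, the element $p_i$ belongs to
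\[ X_i=\{p\in P_{\lambda_i}:g(p)<2\gamma\}, \]
and $|X_i|\leq 4\gamma|P|/|S|$ by the definition of $S'$.

Consider the point set $X_1\alpha\times P$, of size at most $4\gamma|P|^2/|S|$, and the lines
\[ y=(x+p_2\beta)\lambda, \qquad p_2\in X_2,\ \lambda\in S, \]
of which there are at most $4\gamma|P|$. Each solution gives at least $\gamma$ incidences, namely the point $(p_1\alpha,p_3\lambda)$ on the line indexed by $(p_2,\lambda)$, for every $\lambda\in S$ with $p_3\lambda\in P$. These incidences are all distinct, because the line determines $p_2$ and $\lambda$, and the point determines $p_1$. Corollary~\ref{co:incidences}(a) now gives
\[ \gamma T_\gamma\ll\Big(\frac{\gamma^2|P|^3}{|S|}\Big)^{2/3}+\gamma|P|,
\qquad\text{so}\qquad T_\gamma\ll\frac{\gamma^{1/3}|P|^2}{|S|^{2/3}}+|P|. \]
The sum over $\gamma$ is $O(|P|^2|S|^{-1/3}+|P|\log(2|S|))$. The first term absorbs the second, since $|S|\leq|P|^2$.
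\end{proof}

Next we show that many solutions determine many ratios. This is a form of the ``few sums, many products'' argument of Elekes and Ruzsa~\cite{er03}, which is also used in~\cite{ks15,bl19,rs22}.

\begin{lemma}\label{le:ratios}
Let $X,Y,Z\subset\HH^*$ each have at most $m$ elements, where $m\geq2$, and put
\[ \Gamma=\{(x,y)\in X\times Y:x+y\in Z\}, \qquad U=\{x^{-1}y:(x,y)\in\Gamma\}. \]
Then $|\Gamma|^6\ll|U|\,m^{10}\log m$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a bipartite graph, with degrees $d(x)$ on $X$ and $d'(y)$ on $Y$. H\"older's inequality, with all sums taken over $(x,y)\in\Gamma$, gives
\begin{equation}\label{eq:paths}
|\Gamma|^3\leq\sum d(x)d'(y)\cdot\sum\frac1{d(x)}\cdot\sum\frac1{d'(y)}\leq m^2\sum d(x)d'(y).
\end{equation}
For $o\in Y\times X$ and $u\in U$, let $k(o,u)$ count the $(x,y)\in\Gamma$ such that $y=xu$ and $o+(x,y)\in Z\times Z$. A given $(x,y)\in\Gamma$ is counted for exactly $d(x)d'(y)$ points $o$. Hence $\sum_{o,u} k(o,u)\geq|\Gamma|^3/m^2$ by~\eqref{eq:paths}.

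Let $W=X\cup Y\cup Z$. The line $\ell$ through $o$ with slope $u$ contains $o$ and at least $k(o,u)$ other points of $W\times W$. A given line $\ell$ arises from at most $|\ell\cap(W\times W)|$ pairs $(o,u)$. Thus $\sum_{o,u} k(o,u)^2\ll m^4\log m$ by Corollary~\ref{co:incidences}(b). There are at most $m^2|U|$ pairs $(o,u)$, so Cauchy--Schwarz gives
\[ \big(|\Gamma|^3/m^2\big)^2\ll m^2|U|\cdot m^4\log m. \qedhere \]
\end{proof}

The two lemmas are linked by the Katz--Koester inclusion~\cite{kk10}, in the form $AA_\lambda\subseteq(AA)_\lambda$ used by Rudnev and Stevens~\cite{rs22}. The idea that the ratios formed from additive triples are themselves additively structured was suggested by Shkredov's work on difference sets~\cite{shkredov16}.

\begin{theorem}\label{th:upper}
Let $A,S\subset\HH^*$ be finite and nonempty, let $m\geq2$, and suppose that $1\leq|A_\lambda|\leq m$ for all $\lambda\in S$. There is a set $S'\subseteq S$ with $|S'|\geq|S|/2$ and
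\[ T(A,S')^6\ll\frac{|AA|^2\,m^{10}\log m}{|A|\,|S|^{1/3}}. \]
\end{theorem}

\begin{proof}
We have $|S|\leq|A|^2\leq|AA|^2$, so we may take $S'$ from Lemma~\ref{le:fibres} with $P=AA$. Choose $\lambda_i \in S'$ and $\alpha_i \in \HH^*$ attaining $T(A,S')$. Apply Lemma~\ref{le:ratios} with $X=A_{\lambda_1}\alpha_1$, $Y=A_{\lambda_2}\alpha_2$ and $Z=-A_{\lambda_3}\alpha_3$, so that $|\Gamma|=T(A,S')$.

For each $u\in U$, select one solution $(a_1,a_2,a_3)$ with $(a_1\alpha_1)^{-1}(a_2\alpha_2)=u$. For every $w\in A$, the triple $(wa_1,wa_2,wa_3)$ solves the same equation. Moreover $wa_i\in(AA)_{\lambda_i}$, since $wa_i\lambda_i=w(a_i\lambda_i)\in AA$. This triple determines $u=(wa_1\alpha_1)^{-1}(wa_2\alpha_2)$, hence the selected solution, and hence $w$. Therefore
\[ |A|\,|U|\leq T(AA,S')\ll|AA|^2|S|^{-1/3}. \]
Insert this bound on $|U|$ into Lemma~\ref{le:ratios}.
\end{proof}

\section{Main Theorem}\label{sec:proof}

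Section~\ref{sec:initial} chooses the slopes, Section~\ref{sec:collisions} bounds $T(A,S')$ from below, and Section~\ref{sec:end} compares that bound with Theorem~\ref{th:upper}.

\subsection{Initial setup and pigeonholing}\label{sec:initial}

We may assume that $A$ is large. At the cost of a constant factor, we may also assume that $0\notin A$ and that $A$ lies in one closed orthant of $\RR^4$. Then $\|a+b\|\geq\|b\|>0$ for all $a,b\in A$. Put
\[ n=|A|, \qquad K=\max\big\{1,\ |A+A|/n^{4/3},\ |AA|/n^{4/3}\big\}. \]
It suffices to prove that $K\gtrsim n^{1/357}$, so we may assume that $K\leq n^{1/10}$.

By~\eqref{eq:energy} and dyadic pigeonholing, there is a $\tau$ with $1\leq\tau\leq n$ for which the set $S=\{\lambda:\tau\leq|A_\lambda|<2\tau\}$ satisfies
\begin{equation}\label{eq:Stau}
|S|\tau^2\gtrsim n^{8/3}/K.
\end{equation}
Since $|S|\tau\leq n^2$ and $\tau^2\leq n^2$, it follows that
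\begin{equation}\label{eq:tau}
\tau\gtrsim n^{2/3}/K, \qquad |S|\gtrsim n^{2/3}/K.
\end{equation}
Take $S'\subseteq S$ from Theorem~\ref{th:upper} with $m=2\tau$, and set
\begin{equation}\label{eq:M}
M=\left\lceil\frac{4|A+A|^2}{|S'|\tau^2}\right\rceil\lesssim K^3.
\end{equation}
Because $K\leq n^{1/10}$ and $n$ is large, \eqref{eq:tau} and \eqref{eq:M} give $M<|S'|$.

\subsection{Counting collisions}\label{sec:collisions}

Following Solymosi, we add points of $A\times A$ that lie on nearby lines through the origin. The use of many nearby slopes and the resulting three-term equation come from~\cite{ks15}, the balls from~\cite{sw17}, and the choice of the $M$ nearest slopes from~\cite{bl19}.

\begin{lemma}\label{le:lower}
We have $T(A,S')\gg\tau^2/M^2$.
\end{lemma}

\begin{proof}
For $\lambda\in S'$, choose $M$ points of $S'\setminus\{\lambda\}$ nearest to $\lambda$, and call them its {\em neighbours}. Let $B_\lambda$ be the smallest closed ball centred at $\lambda$ that contains them. Its interior has at most $M$ points of $S'$. Lemma~\ref{le:balls}, with $D$ the smaller of the two balls, shows that there are $O(M|S'|)$ pairs $(\lambda,\lambda')$ with $B_\lambda\cap B_{\lambda'}\neq\emptyset$.

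A {\em configuration} is a tuple $(\lambda,\mu,a,b)$ in which $\lambda\in S'$, $\mu$ is a neighbour of $\lambda$, $a\in A_\lambda$ and $b\in A_\mu$. Its {\em sum} is
\[ (\xi,\eta)=(a+b,\ a\lambda+b\mu)\in(A+A)\times(A+A). \]
Since $\|b\|\leq\|a+b\|$, we have
\begin{equation}\label{eq:inball}
\xi^{-1}\eta=\lambda+(a+b)^{-1}b\,(\mu-\lambda)\in B_\lambda.
\end{equation}
The number $N$ of configurations satisfies $N\geq|S'|M\tau^2\geq4|A+A|^2$. By Cauchy--Schwarz, at least $N^2/|A+A|^2\geq4N$ ordered pairs of configurations
\[ (\lambda_1,\lambda_2,a_1,a_2),\quad(\lambda_3,\lambda_4,a_3,a_4) \]
have equal sums. Call such a pair a {\em collision}.

A configuration is determined by its two slopes and its sum, because $\eta-\xi\mu=a(\lambda-\mu)$. Hence at most $2N$ collisions have $\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}$, and at least $2N$ do not.

In every collision $B_{\lambda_1}$ meets $B_{\lambda_3}$, by~\eqref{eq:inball}. So only $O(M^3|S'|)$ quadruples of slopes occur. Fix one with $\{\lambda_1,\lambda_2\}\neq\{\lambda_3,\lambda_4\}$. One of $\lambda_3,\lambda_4$ differs from the other three slopes; say it is $\lambda_4$, the other case being the same. Eliminating $a_4=a_1+a_2-a_3$ from $a_1\lambda_1+a_2\lambda_2=a_3\lambda_3+a_4\lambda_4$ leaves
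\[ a_1(\lambda_1-\lambda_4)+a_2(\lambda_2-\lambda_4)+a_3(\lambda_4-\lambda_3)=0. \]
All three coefficients are nonzero, so this quadruple accounts for at most $T(A,S')$ collisions. We conclude that $|S'|M\tau^2\leq N\ll M^3|S'|\,T(A,S')$.
\end{proof}

\subsection{Comparing the two bounds}\label{sec:end}

Lemma~\ref{le:lower} and Theorem~\ref{th:upper} give
\[ \frac{\tau^{12}}{M^{12}}\ll T(A,S')^6\lesssim\frac{|AA|^2\tau^{10}}{n\,|S|^{1/3}}. \]
Rearranging, and then using \eqref{eq:Stau}, \eqref{eq:tau} and \eqref{eq:M}, we obtain
\[ K^{38}n^{8/3}\gtrsim M^{12}|AA|^2\gtrsim n\,\tau^{4/3}\big(|S|\tau^2\big)^{1/3}\gtrsim n^{25/9}K^{-5/3}. \]
Thus $K^{119/3}\gtrsim n^{1/9}$, that is, $K\gtrsim n^{1/357}$. This proves Theorem~\ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{bl19}
A.~Basit and B.~Lund.
An improved sum-product bound for quaternions.
{\em SIAM J. Discrete Math.}, 33(2):1044--1060, 2019. arXiv:1809.02214.

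\bibitem{bloom25}
T.~F. Bloom.
Control and its applications in additive combinatorics.
arXiv:2501.09470, 2025.

\bibitem{bssz26}
T.~F. Bloom, W.~Sawin, C.~Schildkraut, and D.~Zhelezov.
The sum-product conjecture is false for real numbers.
arXiv:2605.28781, 2026.

\bibitem{cushman25}
A.~Cushman.
A note on the sum-product problem and the convex sumset problem.
Preprint, 2025.

\bibitem{elekes97}
G.~Elekes.
On the number of sums and products.
{\em Acta Arith.}, 81(4):365--367, 1997.

\bibitem{er03}
G.~Elekes and I.~Ruzsa.
Few sums, many products.
{\em Studia Sci. Math. Hungar.}, 40(3):301--308, 2003.

\bibitem{es83}
P.~Erd\H{o}s and E.~Szemer\'edi.
On sums and products of integers.
In {\em Studies in Pure Mathematics}, pages 213--218. Birkh\"auser, 1983.

\bibitem{kk10}
N.~H. Katz and P.~Koester.
On additive doubling and energy.
{\em SIAM J. Discrete Math.}, 24(4):1684--1693, 2010.

\bibitem{kr13}
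S.~Konyagin and M.~Rudnev.
On new sum-product-type estimates.
{\em SIAM J. Discrete Math.}, 27(2):973--990, 2013.

\bibitem{ks15}
S.~Konyagin and I.~Shkredov.
On sum sets of sets having small product set.
{\em Proc. Steklov Inst. Math.}, 290(1):288--299, 2015.

\bibitem{ks16}
S.~Konyagin and I.~Shkredov.
New results on sums and products in $\mathbb R$.
{\em Proc. Steklov Inst. Math.}, 294(1):78--88, 2016.

\bibitem{mttv97}
G.~Miller, S.-H. Teng, W.~Thurston, and S.~Vavasis.
Separators for sphere-packings and nearest neighbor graphs.
{\em J. ACM}, 44(1):1--29, 1997.

\bibitem{rs22}
M.~Rudnev and S.~Stevens.
An update on the sum-product problem.
{\em Math. Proc. Cambridge Philos. Soc.}, 173(2):411--430, 2022. arXiv:2005.11145.

\bibitem{shakan19}
G.~Shakan.
On higher energy decompositions and the sum-product phenomenon.
{\em Math. Proc. Cambridge Philos. Soc.}, 167(3):599--617, 2019. arXiv:1803.04637.

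\bibitem{shkredov16}
I.~Shkredov.
Difference sets are not multiplicatively closed.
{\em Discrete Analysis}, 2016:17.

\bibitem{solymosi05}
J.~Solymosi.
On sum-sets and product-sets of complex numbers.
{\em J. Th\'eor. Nombres Bordeaux}, 17(3):921--924, 2005.

\bibitem{solymosi09}
J.~Solymosi.
Bounding multiplicative energy by the sumset.
{\em Adv. Math.}, 222(2):402--408, 2009.

\bibitem{st12}
J.~Solymosi and T.~Tao.
An incidence theorem in higher dimensions.
{\em Discrete Comput. Geom.}, 48(2):255--280, 2012.

\bibitem{st07}
J.~Solymosi and G.~Tardos.
On the number of $k$-rich transformations.
In {\em Proc. 23rd Symposium on Computational Geometry}, pages 227--231. ACM, 2007.

\bibitem{sw17}
J.~Solymosi and C.~Wong.
An application of kissing number in sum-product estimates.
arXiv:1709.08758, 2017.

\bibitem{tao08}
T.~Tao.
Product set estimates for non-commutative groups.
{\em Combinatorica}, 28(5):547--594, 2008.

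\bibitem{zwz26}
K.~Zhang, Y.~Wang, and Y.~Zeng.
A refined sum-product estimate via higher energies.
arXiv:2609.25711, 2026.

\end{thebibliography}

\end{document}
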